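\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GNp}{G_{N,p}}
\DeclareMathOperator{\disc}{disc}
\setlist{itemsep=0.1em, topsep=0.2em}

\title{A short proof of the local resilience of\\ an almost spanning $k$-cycle in random graphs}
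\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The P\'osa--Seymour conjecture has a sparse random counterpart, proved by \v{S}kori\'c, Steger, and Truji\'c: if $k\ge2$ and $p\ge C(\log N/N)^{1/k}$, then with high probability each spanning subgraph of $\GNp$ with minimum degree at least $(k/(k+1)+\alpha)Np$ contains the $k$-th power of a cycle on at least $(1-\eps)N$ vertices.

We give a short proof of this theorem which makes no use of sparse regularity. Its only inputs are the P\'osa--Seymour conjecture for large graphs, Szemer\'edi's regularity lemma for dense graphs, and the Chernoff--Hoeffding bounds. The proof also improves the failure probability to $e^{-\Omega(N^2p)}$.
\end{abstract}

\section{Introduction}

A \emph{$k$-cycle}, or $k$-th power of a cycle, is a cyclic sequence of distinct vertices in which each vertex is joined to the $k$ vertices that follow it. By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a spanning $1$-cycle in a graph on $n\ge3$ vertices. The corresponding degree condition for larger $k$ was predicted by P\'osa and Seymour, and Koml\'os, S\'ark\"ozy, and Szemer\'edi verified it for large graphs.

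\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For each $k\ge1$ there is $n_0(k)$ such that all graphs on $n\ge n_0(k)$ vertices with minimum degree at least $kn/(k+1)$ have a spanning $k$-cycle.
\end{theorem}

In the language of Sudakov and Vu~\cite{SV}, this is a statement about \emph{local resilience}: it says what proportion of the edges at each vertex of $K_n$ may be removed without destroying all spanning $k$-cycles. One can ask the same of the binomial random graph $\GNp$. Lee and Sudakov~\cite{LS} answered the question for $k=1$. For $k\ge2$ and $p=o(1)$ some vertices have to be left uncovered, since a few deletions put a given vertex in no triangle (see~\cite{HLS}, and~\cite{ABEST,FSST} for spanning results under additional hypotheses). Almost spanning $k$-cycles were obtained for $p\ge C(\log N/N)^{1/(2k)}$ by Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{ABET}, and for $k=2$ and $p\ge N^{-1/2+o(1)}$ by Noever and Steger~\cite{NS}.

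\v{S}kori\'c, Steger, and Truji\'c~\cite{SST} then proved the following theorem, with $e^{-c(N/\log N)^{3/k}}$ as the bound on the failure probability. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
Given an integer $k\ge2$ and $\eps,\alpha>0$, there are $C,c>0$ for which the following is true whenever $N\ge2$ and $C(\log N/N)^{1/k}\le p\le1$. With probability at least
\[
1-e^{-cN^2p}\ \ge\ 1-e^{-c(N/\log N)^{3/k}},
\]
each spanning subgraph $G\subseteq\GNp$ with $\delta(G)\ge(\frac{k}{k+1}+\alpha)Np$ has a $k$-cycle on at least $(1-\eps)N$ vertices.
\end{theorem}

As explained in~\cite{SST}, the constant $k/(k+1)$ cannot be lowered, and the bound on $p$ is best possible apart from the logarithm.

The argument of~\cite{SST}, which is the only proof we are aware of, works inside the graph $G$ chosen by the adversary. It relies on the sparse regularity lemma, inheritance of sparse regularity by small sets~\cite{GKRS}, an enumeration of atypical regular tuples adapted from~\cite{GS}, and upper tail bounds for clique counts~\cite{DK}. These feed into three inductions on the clique size and a refinement of the partition into logarithmically many classes. None of this is needed here. Our proof has three steps.
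\begin{enumerate}[(1)]
\item A short container argument reduces the theorem to a much weaker form of resilience. We fix a dense graph \emph{first}, then keep its edges at random, and allow the adversary to delete only a \emph{tiny} proportion of them. The regular partition is now chosen before the random edges, so all common neighbourhoods behave well, without exceptions.
\item In this setting any two large families of $k$-cliques in consecutive groups of clusters are joined by many $k$-th powers of paths. We show this by inserting the required edges one at a time, shortest first.
\item We grow a long path by repeatedly extending and halving a family of paths. Two long paths in disjoint halves of the graph close up to a cycle by the pigeonhole principle.
\end{enumerate}

Several ideas are borrowed. Following large families of cliques around a cycle of clusters is the strategy of~\cite{NS,SST}, and the halving trick in step~(3) is from~\cite{SST}. The container lemma is a variant of a theorem of Campos and Samotij~\cite[Theorem~B]{CS}; we prove the version we need in full. The final union bound is the customary one from the container method~\cite{BMS,ST}. Containers derived from~\cite{CS} were recently applied to large subgraphs by Campos, Morris, Morris, and Riordan~\cite{CMMR}, in their work on universality. For other ways of passing to a dense graph, designed for configurations of bounded size, see~\cite{CG,Nenadov}. What we add is the reduction of this problem to the weak form of resilience, and the direct proof of that form.

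Section~\ref{sec:prelim} fixes notation and proves the container lemma. Section~\ref{sec:reg} studies random subgraphs of a dense regular partition and carries out step~(2). In Section~\ref{sec:main} we build the cycle and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We identify a graph with its edge set when convenient, and $\log$ is the natural logarithm. For a graph $H$ and disjoint vertex sets $X,Y$, the number of edges between them is $e_H(X,Y)$. The set of vertices of $X$ adjacent to all vertices of a set $Z$ is $N_H(Z,X)$; in particular $N_H(\varnothing,X)=X$. A \emph{$k$-path} is a sequence of distinct vertices $x_1,\dots,x_h$ such that $x_ix_j$ is an edge whenever $i<j\le i+k$, and $P_h^k$ is the graph on $[h]=\{1,\dots,h\}$ with exactly these edges. If $R$ is a set (or a graph), then $R_q$ is obtained by keeping each element (or edge) independently with probability $q$.

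We use two standard inequalities. If $X$ is a sum of independent $[0,1]$-valued random variables, $\E X\le M$, and $0<\theta\le1$, then Chernoff's bound (see~\cite[Section~2.1]{JLR}) gives
\begin{equation}\label{eq:chernoff}
\Pr\big[|X-\E X|\ge\theta M\big]\le 2e^{-\theta^2M/3}.
\end{equation}
Write $\E_{y\in Y}$ for the average over a finite set $Y$. If $g\colon Y\to[-1,1]$, $\theta>0$, and $Y'$ is a uniformly random $r$-element subset of $Y$, then Hoeffding's inequality~\cite{Hoeffding} gives
\begin{equation}\label{eq:hoeffding}
\Pr\big[\E_{y\in Y'}\,g(y)\ge\E_{y\in Y}\,g(y)+\theta\big]\le e^{-\theta^2r/2}.
\end{equation}

\subsection{Containers for decreasing families}

A family of sets is \emph{decreasing} if it is closed under taking subsets. As in~\cite{CS}, we construct containers by looking at a random set conditioned to lie in the family; see also the treatment of that result in~\cite{ACDFM}. The conclusion of~\cite[Theorem~B]{CS} is a lower bound on the probability that a random subset of a container lies in the family. We need only that it is close to the family.

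\begin{lemma}\label{lem:containers}
Let $\cI$ be a decreasing family of subsets of a finite set $E$, and let $0<q\le1/2$ and $0<\gamma<1$. One can assign a set $R(S)\subseteq E$ to each $S\in\cI$ so that:
\begin{enumerate}[(i)]
\item for every $G\in\cI$ there is $S$ with $S\subseteq G\subseteq R(S)$ and $|S|\le2q|E|/\gamma$;
\item for every $S\in\cI$, with probability at least $1/2$ the set $R(S)_q$ can be turned into a member of $\cI$ by deleting at most $2\gamma q|E|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\pi(S)=\Pr[S\cup E_q\in\cI]\qquad\text{and}\qquad R(S)=\{e\in E:\pi(S\cup\{e\})\ge(1-\gamma)\pi(S)\}.
\]
For $S\in\cI$ we have $\pi(S)\ge\Pr[E_q=\varnothing]\ge e^{-2q|E|}$.

Given $G\in\cI$, take a maximal $S\subseteq G$ with $\pi(S)\le(1-\gamma)^{|S|}$; the empty set satisfies this inequality. Comparing the two bounds on $\pi(S)$ gives $|S|\le2q|E|/\gamma$. By maximality, each $e\in G\setminus S$ has $\pi(S\cup\{e\})>(1-\gamma)^{|S|+1}\ge(1-\gamma)\pi(S)$. As trivially $S\subseteq R(S)$, this proves~(i).

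For (ii), let $Y$ have the law of $E_q$ conditioned on $S\cup E_q\in\cI$. Then $Y\in\cI$ always, and
\[
\Pr[e\in Y]=q\,\frac{\pi(S\cup\{e\})}{\pi(S)}\ge(1-\gamma)q\qquad\text{for all }e\in R(S).
\]
Reveal $Y$ one element of $E$ at a time. Since we have conditioned on a decreasing event, the next element lies in $Y$ with conditional probability at most $q$, whatever has been revealed so far. Hence there is a coupling in which $Y\subseteq E_q$. The expected size of $(R(S)\cap E_q)\setminus Y$ is then at most $\gamma q|E|$, and deleting this set from $R(S)\cap E_q$ leaves a subset of $Y$. Markov's inequality gives~(ii).
\end{proof}

\section{Regularity lemma}\label{sec:reg}

From now on $k\ge2$ is fixed. The \emph{density} of a pair $(X,Y)$ of disjoint vertex sets in a graph $R$ is $e_R(X,Y)/(|X||Y|)$. The pair is \emph{$\xi$-regular} if its density changes by at most $\xi$ on passing to any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$. We use Szemer\'edi's regularity lemma in its degree form.

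\begin{theorem}[see~{\cite[Theorem~1.10]{KS}}]\label{thm:reg}
For all $\xi>0$ and $t_0$ there is $T$ with the following property. If $d\in[0,1]$ and $R$ is a graph on $N\ge T$ vertices, then there are a partition $V(R)=V_0\cup V_1\cup\dots\cup V_t$ and a spanning subgraph $R'\subseteq R$ such that:
\begin{enumerate}[(i)]
\item $t_0\le t\le T$, $|V_0|\le\xi N$, and $|V_1|=\dots=|V_t|$;
\item $\deg_{R'}(v)\ge\deg_R(v)-(d+\xi)N$ for every vertex $v$;
\item in $R'$ the sets $V_1,\dots,V_t$ are independent, and any two of them form a $\xi$-regular pair of density either $0$ or at least $d$.
\end{enumerate}
\end{theorem}

By \emph{clusters} we always mean disjoint sets $V_1,\dots,V_t$ of a common size $n$, where $t>2k$ and indices are read modulo $t$. A graph on their union is a \emph{$(\xi,d)$-blow-up} if $(V_i,V_j)$ is $\xi$-regular of density at least $d$ whenever $i<j\le i+k$.

\begin{corollary}\label{cor:blowup}
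For all $\alpha,\xi\in(0,1)$ there is $T$ such that every graph $R$ on $N\ge T$ vertices with $\delta(R)\ge(\frac{k}{k+1}+\alpha)N$ contains a $(\xi,\alpha/2)$-blow-up with $t\le T$ and $nt\ge(1-\xi)N$.
\end{corollary}

\begin{proof}
We may assume $\xi\le\alpha/4$. Apply Theorem~\ref{thm:reg} with $d=\alpha/2$ and $t_0=\max\{n_0(k),2k+1\}$. In $R'$ each vertex has at least $kN/(k+1)$ neighbours outside $V_0$, and hence has neighbours in at least $kt/(k+1)$ clusters. So Theorem~\ref{thm:KSS} applies to the graph on $[t]$ formed by the pairs of positive density, and gives the required cyclic order of the clusters.
\end{proof}

\subsection{Regularity inheritance}

It is well known that random subsets of a dense regular pair form a regular pair; see for example~\cite{AFKK} for a stronger statement. We include the usual Cauchy--Schwarz argument. Given $f\colon X\times Y\to[-1,1]$ and non-empty $X'\subseteq X$, $Y'\subseteq Y$, let
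\[
\disc(X',Y')=\frac1{|X'||Y'|}\max_{A\subseteq X',\,B\subseteq Y'}\Big|\sum_{x\in A,\,y\in B}f(x,y)\Big|.
\]

\begin{lemma}\label{lem:sampling}
Let $\xi>0$ and let $Y'$ be a uniformly random $r$-element subset of $Y$. With probability at least $1-|X|^2e^{-\xi^2r/2}$ we have $\disc(X,Y')^2\le2\disc(X,Y)+\xi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hoeffding}, with the stated probability all $x,x'\in X$ satisfy
\[
\E_{y\in Y'}f(x,y)f(x',y)\le\E_{y\in Y}f(x,y)f(x',y)+\xi.
\]
Given $A\subseteq X$, put $g(y)=|X|^{-1}\sum_{x\in A}f(x,y)\in[-1,1]$. Summing over $x,x'\in A$ gives the second inequality in
\[
\big(\E_{y\in Y'}|g(y)|\big)^2\le\E_{y\in Y'}\,g(y)^2\le\E_{y\in Y}\,g(y)^2+\xi\le\E_{y\in Y}|g(y)|+\xi\le2\disc(X,Y)+\xi,
\]
and the last one follows by splitting $Y$ according to the sign of $g$. For the set $A$ attaining $\disc(X,Y')$, the left-hand side is at least $\disc(X,Y')^2$.
\end{proof}

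The next definition lists all that we need to know about a random subgraph of a blow-up.

\begin{definition}\label{def:typical}
A graph $H$ on the clusters $V_1,\dots,V_t$ is \emph{$(\eta,d,q)$-typical} if:
\begin{enumerate}[label=(T\arabic*), leftmargin=3em]
\item\label{T1} $|N_H(Z,V_i)|\le2nq^{|Z|}$ for every $i$ and every set $Z$ of at most $k$ vertices outside $V_i$;
\item\label{T2} for all $i<j\le i+k$, every set $Z$ of at most $k-1$ vertices outside $V_i\cup V_j$, and all $X\subseteq N_H(Z,V_i)$ and $Y\subseteq N_H(Z,V_j)$,
\[
e_H(X,Y)\ge dq|X||Y|-\eta n^2q^{2|Z|+1}.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
For every $\eta\in(0,1)$ there are $\xi,D>0$ with the following property. If $R$ is a $(\xi,d)$-blow-up, $n$ is sufficiently large in terms of $k,\eta,t$, and $nq^k\ge D\log n$, then $R_q$ is $(\eta,d,q)$-typical with probability at least $2/3$.
\end{lemma}

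\begin{proof}
Let $\xi=(\eta/24)^4$. Generate $H=R_q$ as $R\cap\Gamma$, where $\Gamma$ is the binomial random graph on $V(R)$ with edge probability $q$. It suffices to verify both properties with the larger sets $N_\Gamma(Z,\cdot)$ in place of $N_H(Z,\cdot)$. Fix $Z$ and put $\lambda=nq^{|Z|}\ge D\log n$.

The set $X^*=N_\Gamma(Z,V_i)$ contains each vertex of $V_i$ independently with probability $q^{|Z|}$. By~\eqref{eq:chernoff}, we have $\lambda/2\le|X^*|\le2\lambda$ except with probability $2e^{-\lambda/12}$. This deals with~\ref{T1}.

For~\ref{T2}, let also $Y^*=N_\Gamma(Z,V_j)$ and condition on the sizes of $X^*$ and $Y^*$, which we may take to lie in $[\lambda/2,2\lambda]$. The two sets are then independent and uniformly distributed. Let $f$ be the edge indicator of $R$ on $V_i\times V_j$ minus the density of this pair. Regularity gives $\disc(V_i,V_j)\le\xi$. Apply Lemma~\ref{lem:sampling} once on each side. Except with probability $2n^2e^{-\xi^2\lambda/4}$, we get first $\disc(V_i,Y^*)\le\sqrt{3\xi}$ and then $\disc(X^*,Y^*)\le3\xi^{1/4}=\eta/8$. In that case
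\[
e_R(X,Y)\ge d|X||Y|-\eta\lambda^2/2\qquad\text{for all }X\subseteq X^*,\ Y\subseteq Y^*.
\]
So far we have exposed only edges at $Z$. Thus $e_H(X,Y)$ is still binomial, with mean $qe_R(X,Y)\le4q\lambda^2$. By~\eqref{eq:chernoff}, the probability that it falls below its mean by $\eta q\lambda^2/2$ or more for some $X,Y$ is at most
\[
2^{4\lambda}\cdot2e^{-\eta^2q\lambda^2/48}\le e^{-\lambda}.
\]
Here we used that $|Z|\le k-1$, so that $q\lambda\ge nq^k$ is large.

There are $O(n^k)$ choices of $i,j,Z$, and each fails with probability $O(n^2e^{-\xi^2\lambda/4})$. Hence $D=4(k+3)/\xi^2$ suffices.
\end{proof}

\subsection{Counting in typical graphs}

Consider $h\le2k$ consecutive clusters, which we relabel $V_1,\dots,V_h$, and a graph $F$ on $[h]$. A \emph{canonical copy} of $F$ in $H$ is a tuple $(x_1,\dots,x_h)\in V_1\times\dots\times V_h$ with $x_ix_j\in H$ for all $ij\in F$. The \emph{weight} of a family of canonical copies of $F$ is its size divided by $n^hq^{e(F)}$.

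Inserting one edge at a time is the standard way to prove a counting lemma (see, for example,~\cite{CFZ}). For $k$-paths we can order the edges so that each step takes place inside a common neighbourhood, where~\ref{T2} applies.

\begin{lemma}\label{lem:counting}
Let $H$ be $(\eta,d,q)$-typical with $0<d\le1$, and let $h\le2k$. Split $[h]$ into consecutive intervals $I_1,\dots,I_u$ of size at most $k$. For $1\le v\le u$, let $\cA_v$ be a family of canonical cliques of weight $\rho_v$ on the clusters indexed by $I_v$. Then the canonical copies of $P_h^k$ which lie in $\cA_1\times\dots\times\cA_u$ have weight at least
\[
d^{2k^2}\rho_1\cdots\rho_u-2k^24^k\eta.
\]
\end{lemma}

\begin{proof}
Start from the union of the cliques on $I_1,\dots,I_u$, and add the other edges $ij$ of $P_h^k$, where $i<j$, in non-decreasing order of their length $j-i$. For each graph $F$ in this sequence, let $\cC(F)$ be the set of its canonical copies in $\cA_1\times\dots\times\cA_u$, and let $w(F)$ be the weight of $\cC(F)$. Initially $w(F)=\rho_1\cdots\rho_u$, and there are at most $2k^2$ steps. So it suffices to show that when $ij$ is added to $F$,
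\begin{equation}\label{eq:step}
w(F+ij)\ge d\,w(F)-4^k\eta.
\end{equation}

The order of the edges has two consequences. First, $F$ contains every pair in $\{i,\dots,j\}$ other than $ij$. Second, no interval $I_v$ and no edge of $F$ meets both $\{1,\dots,i\}$ and $\{j,\dots,h\}$: such an interval would contain the edge $ij$, and such an added edge would be longer than $ij$.

Let $r=j-i-1\le k-1$, and group the members of $\cC(F)$ by their middle part $z=(x_{i+1},\dots,x_{j-1})$, which may be empty. As $z$ is a clique, \ref{T1} shows that there are at most $(2n)^rq^{\binom r2}$ groups. By the second observation each group is a product $\cL_z\times\{z\}\times\cR_z$, where $\cL_z$ consists of tuples $(x_1,\dots,x_i)$ and $\cR_z$ of tuples $(x_j,\dots,x_h)$.

Fix a group. Let $f(x)$ count the members of $\cL_z$ with $x_i=x$, and let $g(y)$ count the members of $\cR_z$ with $x_j=y$. By the first observation, $f$ and $g$ are supported on $N_H(z,V_i)$ and $N_H(z,V_j)$. Let $e^-$ be the number of edges of $F$ with an endpoint below $i$, and $e^+$ the number with an endpoint above $j$. If we choose $x_{i-1},\dots,x_1$ in this order, each has to be adjacent to at most $k$ vertices already known, and the same holds for $x_{j+1},\dots,x_h$. Thus~\ref{T1} gives
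\[
f\le f^*:=(2n)^{i-1}q^{e^-}\qquad\text{and}\qquad g\le g^*:=(2n)^{h-j}q^{e^+}.
\]
Apply~\ref{T2} to independent random sets $X$ and $Y$ which contain $x$ with probability $f(x)/f^*$ and $y$ with probability $g(y)/g^*$. Taking expectations,
\[
\sum_{x\in V_i,\ y\in V_j,\ xy\in H}f(x)g(y)\ \ge\ dq|\cL_z||\cR_z|-\eta n^2q^{2r+1}f^*g^*.
\]
The left-hand side counts the members of the group which lie in $\cC(F+ij)$. Summing over the groups and using $e(F)=e^-+e^++\binom r2+2r$, we obtain
\[
|\cC(F+ij)|\ge dq|\cC(F)|-\eta(2n)^hq^{e(F)+1},
\]
which implies~\eqref{eq:step}.
\end{proof}

For a graph $G$ on the clusters, let $\cK_\ell$ be the set of its canonical copies of $K_k$ on $V_{\ell k+1},\dots,V_{\ell k+k}$. Note that $\cK_{\ell+t}=\cK_\ell$. We write $ab$ for the concatenation of two tuples $a$ and $b$.

\begin{definition}\label{def:expanding}
For reals $\zeta,m,r>0$, the graph $G$ is \emph{$(\zeta,m,r)$-expanding} if for every $\ell$:
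\begin{enumerate}[label=(E\arabic*), leftmargin=3em]
\item\label{E1} every set with at least $\zeta n$ vertices in each cluster contains at least $4m$ cliques of $\cK_\ell$;
\item\label{E2} if $\cA\subseteq\cK_\ell$ has size at least $m$ and each $a\in\cA$ is given a set $W_a$ of at most $r$ vertices, then for all but fewer than $m$ cliques $b\in\cK_{\ell+1}$ there is $a\in\cA$ such that $ab$ is a $k$-path in $G$ and $b$ avoids $W_a$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:expanding}
For all $d,\zeta\in(0,1)$ there is $\eta\in(0,1)$ such that every graph $G$ obtained from an $(\eta,d,q)$-typical graph $H$ by deleting at most $\eta n^2q$ edges is $(\zeta,m,\eta nq^k)$-expanding for some $m>0$.
\end{corollary}

\begin{proof}
Put $\rho=d^{2k^2}\zeta^k/5$ and $m=\rho n^kq^{\binom k2}$, and choose $\eta$ with $(2k^2+2)4^k\eta<d^{2k^2}\rho^2$.

On any $h\le2k$ consecutive clusters, a given edge $x_ix_j$ is used by at most $(2n)^{h-2}q^{e(P_h^k)-1}$ canonical copies of $P_h^k$ in $H$. Indeed, choose first the vertices between $x_i$ and $x_j$, then $x_{j+1},\dots,x_h$, and then $x_{i-1},\dots,x_1$. Each has to be adjacent to at most $k$ earlier ones, so~\ref{T1} applies. Consequently the copies which use a deleted edge have weight at most $4^k\eta$.

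For~\ref{E1}, apply Lemma~\ref{lem:counting} with $h=k$ and intervals of size one. The cliques of $\cK_\ell$ inside the given set have weight at least $5\rho-(2k^2+1)4^k\eta\ge4\rho$, as required.

For~\ref{E2}, suppose that the set $\cB$ of exceptional cliques $b$ has size at least $m$. By Lemma~\ref{lem:counting} with two intervals of size $k$, the $k$-paths $ab$ of $G$ with $a\in\cA$ and $b\in\cB$ have weight at least $d^{2k^2}\rho^2-(2k^2+1)4^k\eta>4^k\eta$. On the other hand, in each of them $b$ meets $W_a$. Choosing vertices from left to right, \ref{T1} bounds the weight of all canonical copies of $P_{2k}^k$ by $4^k$, with $2nq^k$ choices allowed for each vertex $x_j$ of $b$. Requiring $x_j\in W_a$ leaves only $|W_a\cap V_j|$ choices for it. Summing over $j$, our paths have weight at most $4^k\cdot\eta nq^k/(2nq^k)<4^k\eta$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

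We first show that an expanding graph contains very long $k$-paths between most pairs of cliques. We maintain at least $m$ paths with different ends. By~\ref{E1} and~\ref{E2} they extend to more than twice that number, so after each extension we can afford to discard half. As in~\cite{SST}, logarithmically many halvings leave only descendants of a single path. Our paths therefore differ only in their last $O(\log n)$ vertices. The sets $W_a$ stop each path from revisiting these, which is why we need not subdivide the clusters into logarithmically many parts.

\subsection{Clique expansion lemma}

A \emph{chain} of length $\ell$ is a sequence $(a_1,\dots,a_\ell)$ of vertex-disjoint cliques $a_i\in\cK_i$ in which every $a_ia_{i+1}$ is a $k$-path. Then $a_1\cdots a_\ell$ is a $k$-path too, since any $k+1$ consecutive vertices lie in two consecutive cliques.

\begin{lemma}\label{lem:expansion}
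Let $n\ge2$ and $s=\lceil k\log_2n\rceil$, and let $G$ be $(\zeta,m,2ks)$-expanding. Let $L>2s$ be a multiple of $t$, and let $U$ be a set with at least $kL/t+\zeta n$ vertices in each cluster. Then every family $\cA\subseteq\cK_1$ of at least $m$ cliques inside $U$ has a member $a$ with the following property. For all but fewer than $m$ of the cliques $b\in\cK_1$ which avoid $U$, there is a chain $(a_1,\dots,a_L,b)$ with $a_1=a$ and $a_1,\dots,a_L$ inside $U$.
\end{lemma}

\begin{proof}
A \emph{fan} of length $\ell$ is a family of at least $m$ chains of length $\ell$ which lie inside $U$, start in $\cA$, and have distinct last cliques. In particular, a fan has at most $n^k\le2^s$ members. Its \emph{stem} is the longest initial segment common to all of them.

Consider a fan of length $\ell\le L$ whose stem has length at least $\ell-2s$. Apply~\ref{E2} to its last cliques, where $W_a$ consists of the vertices of the chain ending in $a$ which are not in the stem. This shows that
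\begin{itemize}
\item[$(*)$] all but fewer than $m$ of the cliques in $\cK_{\ell+1}$ which avoid the stem can be appended to some chain of the fan.
\end{itemize}
The stem uses at most $kL/t$ vertices of each cluster, so by~\ref{E1} at least $4m$ cliques of $\cK_{\ell+1}$ lie in $U$ and avoid it. Hence the fan \emph{extends} to a fan of length $\ell+1$ with at least $3m$ members.

We now proceed in rounds. A round begins with a fan $\mathcal F$ of some length $j$ whose stem has length at least $j-s$. For the first round take $\mathcal F=\cA$ and $j=1$. The round consists of $s$ steps, and after $i$ of them we have a fan of length $j+i$ whose chains descend from at most $2^{s-i}$ members of $\mathcal F$. Its stem has length at least $j-s\ge(j+i)-2s$. To make the next step, extend this fan, split those members of $\mathcal F$ into two groups of size at most $2^{s-i-1}$, and keep the descendants of the group which has more of them. At least $m$ chains survive. After $s$ steps we have a fan of length $j+s$ whose stem has length at least $j$, and the next round can begin.

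Stop as soon as the length is $L$. The stem then has length at least $L-2s\ge1$, so all chains start with the same $a\in\cA$. Since $\cK_{L+1}=\cK_1$ and the stem lies in $U$, the lemma follows from~$(*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We can now prove the weak form of resilience described in the introduction.

\begin{proposition}\label{prop:weak}
For all $\eps,\alpha\in(0,1)$ there are $\gamma_0\in(0,1)$ and $K>0$ such that the following holds for all sufficiently large $N$ and all $K(\log N/N)^{1/k}\le q\le1$. Let $R$ be a graph on $N$ vertices with $\delta(R)\ge(\frac{k}{k+1}+\alpha)N$. With probability at least $2/3$, every graph obtained from $R_q$ by deleting at most $\gamma_0N^2q$ edges has a $k$-cycle on at least $(1-\eps)N$ vertices.
\end{proposition}

\begin{proof}
Let $d=\alpha/2$ and $\zeta=\eps/4$. Take $\eta$ from Corollary~\ref{cor:expanding}, then $\xi$ and $D$ from Lemma~\ref{lem:typical}, where we may assume $\xi\le\zeta$, and then $T$ from Corollary~\ref{cor:blowup}. Fix a $(\xi,d)$-blow-up in $R$ with $t\le T$ and $nt\ge(1-\zeta)N$, and discard the rest of $R$. Note that $n\ge N/(2T)$. Put $\gamma_0=\eta/(4T^2)$ and $s=\lceil k\log_2n\rceil$. As $nq^k\ge K^k\log N/(2T)$, a large constant $K$ ensures that $nq^k\ge D\log n$ and $\eta nq^k\ge2ks$.

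By Lemma~\ref{lem:typical}, with probability at least $2/3$ the graph $R_q$ is $(\eta,d,q)$-typical. Suppose it is, and let $G$ be obtained from it by deleting at most $\gamma_0N^2q\le\eta n^2q$ edges. By Corollary~\ref{cor:expanding}, $G$ is $(\zeta,m,2ks)$-expanding for some $m>0$.

Choose disjoint sets $U_1,U_2$, each with $\lfloor n/2\rfloor$ vertices in every cluster. Let $L$ be the largest multiple of $t$ with $kL/t+\zeta n\le\lfloor n/2\rfloor$. For large $N$ we have $L>2s$ and
\[
2kL\ge(1-3\zeta)nt\ge(1-\eps)N.
\]
Let $\cA_i$ be the set of cliques of $\cK_1$ inside $U_i$, so that $|\cA_i|\ge4m$ by~\ref{E1}. By Lemma~\ref{lem:expansion} with $U=U_1$, fewer than $m$ cliques $a\in\cA_1$ lack the property stated there. Hence for a proportion of at least $(3/4)^2>1/2$ of the pairs $(a,b)\in\cA_1\times\cA_2$ there is a chain $(a,a_2,\dots,a_L,b)$ whose first $L$ cliques lie in $U_1$. By symmetry, for more than half of the pairs there is a chain $(b,b_2,\dots,b_L,a)$ whose first $L$ cliques lie in $U_2$. Some pair has both, and then $a\,a_2\cdots a_L\,b\,b_2\cdots b_L$ is a $k$-cycle on $2kL$ vertices.
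\end{proof}

It remains to combine this with the container lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps,\alpha<1$. Write $\mu=k/(k+1)$, $\beta=\min\{\eps/2,\alpha/4\}$, and $c=\alpha^2\beta/200$. Let $\gamma_0$ and $K$ be given by Proposition~\ref{prop:weak} for $\eps/2$ and $\alpha/4$, and put
\[
\gamma=\gamma_0/4\qquad\text{and}\qquad q=2K(\log N/N)^{1/k}.
\]
Choose $0<\sigma\le\alpha\beta/8$ with $\sigma\log(e/\sigma)\le c$, and let $C\ge2K/(\gamma\sigma)$ be large. Then $q\le\gamma\sigma p\le1/2$. Since $p\le1$, taking $C$ large forces $N$ to be large. In particular $N^2p\ge N^{3/2}\ge(N/\log N)^{3/k}$, which is the inequality displayed in the theorem.

Let $E=E(K_N)$, and let $\cI$ be the decreasing family of graphs on $[N]$ that have no $k$-cycle on at least $(1-\eps)N$ vertices. Apply Lemma~\ref{lem:containers}. For $S\in\cI$, let $B(S)$ be the set of vertices of degree less than $(\mu+\alpha/2)N$ in $R(S)$.

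We claim that $|B(S)|\ge\beta N$. Otherwise $R=R(S)-B(S)$ has $N'\ge(1-\eps/2)N\ge N/2$ vertices and minimum degree at least $(\mu+\alpha/4)N'$. Moreover, $q\ge K(\log N'/N')^{1/k}$ and $2\gamma q|E|\le\gamma_0(N')^2q$. By Proposition~\ref{prop:weak}, with probability at least $2/3$ every deletion of at most $2\gamma q|E|$ edges from $R(S)_q$ leaves a $k$-cycle on at least $(1-\eps/2)N'\ge(1-\eps)N$ vertices. This contradicts Lemma~\ref{lem:containers}(ii).

Now let $\Gamma=\GNp$. For $S\in\cI$ define
\[
M_S=\frac{|B(S)|Np}{2}\ge\frac{\beta N^2p}{2}\qquad\text{and}\qquad X_S=\sum_{e\in\Gamma\cap(R(S)\setminus S)}\frac{|e\cap B(S)|}{2}.
\]
Then $X_S$ is a sum of independent $[0,1]$-valued variables, it is independent of the event $S\subseteq\Gamma$, and $\E X_S\le\min\{1,\mu+\alpha/2\}M_S$.

Suppose that some $G\subseteq\Gamma$ with $\delta(G)\ge(\mu+\alpha)Np$ belongs to $\cI$. By Lemma~\ref{lem:containers}(i) there is $S\in\cI$ with $S\subseteq G\subseteq R(S)$ and $|S|\le qN^2/\gamma\le\sigma N^2p\le\alpha M_S/4$. For this $S$ we have $S\subseteq\Gamma$ and
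\[
X_S\ge\frac12\sum_{v\in B(S)}\deg_G(v)-|S|\ge(\mu+3\alpha/4)M_S\ge\E X_S+\alpha M_S/4.
\]
By~\eqref{eq:chernoff}, a fixed $S$ has both properties with probability at most $p^{|S|}\cdot2e^{-\alpha^2\beta N^2p/96}$. Finally,
\[
\sum_{|S|\le\sigma N^2p}p^{|S|}\le\sigma^{-\sigma N^2p}\sum_{S\subseteq E}(\sigma p)^{|S|}=\sigma^{-\sigma N^2p}(1+\sigma p)^{|E|}\le(e/\sigma)^{\sigma N^2p}\le e^{cN^2p}.
\]
So such a graph $G$ exists with probability at most $2e^{(c-\alpha^2\beta/96)N^2p}\le e^{-cN^2p}$.
\end{proof}

\end{document}
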